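\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\centerline{\Large\bf A short proof of Gayfulin's theorem}
\vspace*{2mm}
\centerline{\Large\bf on attainable numbers}
\vspace*{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Lagrange constant of an irrational number $\alpha$ is
$$
\mu(\alpha)=\Bigl(\liminf_{q\to\infty}\,\min_{p\in\mathbb{Z}} q|q\alpha-p|\Bigr)^{-1}.
$$
One calls $\alpha$ attainable if $|\alpha-p/q|\le 1/(\mu(\alpha)q^2)$ for infinitely many fractions $p/q$. Gayfulin disproved an assertion of Malyshev by showing that a certain point $\lambda_0=3.69147\ldots$ of the Lagrange spectrum is not the Lagrange constant of any attainable number. We give a one-page proof, in which the enumeration of patterns of partial quotients is replaced by two applications of a single inequality. We also give short independent proofs of the two accompanying theorems on left endpoints of gaps.
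\end{abstract}

\section{Introduction}

The finite values of $\mu(\alpha)$ form the \textit{Lagrange spectrum} $\mathbb{L}$. This set is closed \cite{Cusick1975} and unbounded, and its least element is $\sqrt5$. The bounded components of its complement are called \textit{maximal gaps}. Following Malyshev \cite{Malyshev}, an irrational $\alpha$ is called \textit{attainable} if
\begin{equation}\label{att}
\Bigl|\alpha-\frac pq\Bigr|\le\frac{1}{\mu(\alpha)q^2}
\end{equation}
for infinitely many fractions $p/q$. Malyshev asserted that each point of $\mathbb{L}$ is the Lagrange constant of some attainable number. Gayfulin \cite{G1} showed that this fails at
$$
\lambda_0=[3;3,3,2,1,\overline{1,2}]+[0;2,1,\overline{1,2}],
$$
and that it can fail only at left endpoints of maximal gaps. Later he proved that it fails at a left endpoint exactly when that point is not the Lagrange constant of a quadratic irrationality \cite{G2}; see also \cite{GP}. To apply this criterion to $\lambda_0$, one must already know that a gap begins there.

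The proof in \cite{G1} excludes six patterns of partial quotients. It then shows, case by case, that a good enough approximation must come from the pattern $(1,2,3,3,3,2,1)$, and finally examines that pattern. On the way it evaluates seven auxiliary quadratic irrationalities, with error terms, and one of them lies within $10^{-3}$ of $\lambda_0$.

Our argument never locates the pattern. It uses the fact that an upper bound for the continued fractions read off from a digit $3$ gives a lower bound for those read off from any digit. Applied twice, this produces $\lambda_0$ itself. The auxiliary numerical comparisons involve only simple fractions, and neither the criterion of \cite{G2} nor any known gap is used.

We recall the classical facts that we need (see \cite{CF}). Let $\alpha=[a_0;a_1,a_2,\ldots]$. We call $a_1,a_2,\ldots$ the \textit{digits} of $\alpha$, and
$$
x_n=[0;a_{n+1},a_{n+2},\ldots],\qquad y_n=[0;a_{n-1},\ldots,a_1]
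$$
the two \textit{tails} of the digit $a_n$. For $n\ge3$ both lie in $(0,1)$. Every tail has the form $1/(d+t)$, where $d$ is its first digit and $t$ is the tail of $d$ in the same direction. Two tails with the same first $m$ digits differ by at most $2^{1-m}$.

Put $\lambda_n(\alpha)=a_n+x_n+y_n$. Perron's formula states that the convergents of $\alpha$ satisfy $|\alpha-p_{n-1}/q_{n-1}|=1/(\lambda_n(\alpha)q_{n-1}^2)$. Since $\mu(\alpha)>2$, Legendre's theorem shows that only convergents can satisfy \eqref{att}. Consequently
$$
\mu(\alpha)=\limsup_{n\to\infty}\lambda_n(\alpha),
$$
and $\alpha$ is attainable if and only if $\lambda_n(\alpha)\ge\mu(\alpha)$ for infinitely many $n$.

\section{Main results}

Our main purpose is to prove the following theorem of \cite{G1}.

\begin{theor}\label{main}
The number $\lambda_0$ lies in $\mathbb{L}$, and no $\alpha$ with $\mu(\alpha)=\lambda_0$ is attainable.
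\end{theor}

The other two theorems of \cite{G1} also have short proofs, which we include.

\begin{theor}\label{adm}
Every point of $\mathbb{L}$, other than a left endpoint of a maximal gap, is the Lagrange constant of an attainable number.
\end{theor}

For a doubly infinite sequence $A=(b_i)$ of positive integers write
$$
\lambda_i(A)=[b_i;b_{i+1},\ldots]+[0;b_{i-1},b_{i-2},\ldots],\qquad M(A)=\sup_i\lambda_i(A).
$$
We say that $A$ is \textit{eventually periodic} if it becomes periodic in each direction, possibly with different periods. The next statement goes back to Dietz \cite{Dietz}, whose proof was found faulty in \cite[p.~63]{CF}.

\begin{theor}\label{per}
The left endpoint of any maximal gap of $\mathbb{L}$ equals $\lambda_0(A)=M(A)$ for some eventually periodic $A$. In particular, it is a sum of two quadratic irrationalities.
\end{theor}

Sections 3 and 4 contain the whole proof of Theorem \ref{main}. Sections 5 and 6 are independent of them and treat Theorems \ref{per} and \ref{adm}. Lemma numbers quoted from \cite{G1} refer to its arXiv version.

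\section{The number $\lambda_0$ lies in $\mathbb{L}$}

Put
$$
f(t)=\frac1{3+t},\qquad \theta=[0;\overline{1,2}]=\sqrt3-1,\qquad c=[0;2,1+\theta]=0.38799\ldots
$$
Then the definition of $\lambda_0$ reads
$$
\lambda_0=3+c+f(f(c))=\frac{62976-1498\sqrt3}{16357}=3.69147\ldots
$$
In this section and the next, assertions about digits and their tails concern all sufficiently large indices. Each step may discard finitely many more indices.

\begin{lem}\label{crude}
If the digits of $\alpha$ are at most $3$, then all tails lie in $(1/4,4/5)$, and $\lambda_n(\alpha)<3.6$ whenever $a_n\le2$.
\end{lem}

\begin{proof}
A tail $1/(d+t)$ exceeds $1/(3+1)$. It is therefore also less than $1/(1+1/4)$. If $a_n\le 2$, then $\lambda_n(\alpha)<2+8/5$.
\end{proof}

\begin{lem}\label{member}
There is an $\alpha$ with $\mu(\alpha)=\lambda_0$.
\end{lem}

\begin{proof}
We take the number constructed in \cite{G1}:
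$$
\alpha=[0;C_1,C_2,\ldots],\qquad C_k=\bigl((2,1)_k,1,2,3,3,3,2,1,(1,2)_k\bigr),
$$
where the subscript indicates $k$ repetitions. At a digit $1$ or $2$ we have $\lambda_n(\alpha)<3.6$. At the middle $3$ of $C_k$ we have $\lambda_n(\alpha)<3+2/3$. At either outer $3$, the two tails tend to $c$ and $f(f(c))$ as $k\to\infty$. Hence $\limsup\lambda_n(\alpha)=\lambda_0$.
\end{proof}

\section{No $\alpha$ with $\mu(\alpha)=\lambda_0$ is attainable}

\begin{lem}\label{key}
If $\mu(\alpha)<3.694$, then $\lambda_n(\alpha)<\lambda_0$ for all large $n$.
\end{lem}

\begin{proof}
For large $n$ we have $\lambda_n(\alpha)<3.694$. Thus the digits are at most $3$, and
\begin{equation}\label{sum}
x_n+y_n<0.694\quad\text{whenever }a_n=3.
\end{equation}
Lemma \ref{crude} settles the digits $1$ and $2$, so we may assume that $3$ occurs infinitely often. The main observation is that, for any $s>0$,
\begin{equation}\label{obs}
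\text{if the tails of every $3$ are less than $s$, then all tails exceed $f(s)$.}
\end{equation}
Indeed, a tail $1/(d+t)$ exceeds $1/3>f(s)$ if $d\le2$, and equals $f(t)>f(s)$ if $d=3$.

\smallskip
\textit{Step 1. The tails of a $3$ are less than $9/22$.}
By \eqref{sum} and Lemma \ref{crude} they are less than $0.694-1/4<1/2$. In particular, no $1$ stands next to a $3$. By \eqref{obs}, all tails exceed $f(1/2)=2/7$. Using \eqref{sum} again, the tails of a $3$ are less than $0.694-2/7<9/22$.

\smallskip
\textit{Step 2. All tails are less than $\theta$.}
Fix $N$ with $a_N=3$ such that, from place $N$ on, the digits are at most $3$ and no $1$ stands next to a $3$. Suppose that $a_n$, $n>N$, has a tail $u\ge\theta$. As $\theta>1/2$, we have $u=[0;1,d+u']$, where $d\le2$ and $u'$ is a tail of the digit $d$. Comparison with $\theta=[0;1,2+\theta]$ gives $d+u'\ge2+\theta$, so $d=2$ and $u'\ge\theta$. Repeating this, we never meet a $3$ as we move from $a_n$ in the direction of $u$. But $a_N=3$ lies to the left, and infinitely many $3$'s lie to the right.

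\smallskip
\textit{Step 3. The tails of a $3$ are less than $c$.}
Otherwise, by Step 1, some tail lies in $[c,9/22)\subset(1/3,1/2)$. It then equals $1/(2+t)$, where the tail $t$ satisfies
$$
\frac49<t\le\frac1{1+\theta}.
$$
No tail does so. One with first digit $1$ exceeds $1/(1+\theta)$ by Step 2, and any other is less than $1/(2+1/4)=4/9$.

\smallskip
\textit{Step 4.} By Step 3 and \eqref{obs}, all tails exceed $f(c)$. Let $a_n=3$. By \eqref{sum}, its smaller tail is less than $0.347<5/14=1/(2+4/5)$, so by Lemma \ref{crude} this tail begins with $3$. It therefore equals $f(t)$ with $t>f(c)$, and is less than $f(f(c))$. The other tail is less than $c$. Hence
$$
\lambda_n(\alpha)<3+c+f(f(c))=\lambda_0.\qedhere
$$
\end{proof}

If $\mu(\alpha)=\lambda_0$, then Lemma \ref{key} gives $\lambda_n(\alpha)<\mu(\alpha)$ for all large $n$, so $\alpha$ is not attainable. Together with Lemma \ref{member}, this proves Theorem \ref{main}.

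Lemma \ref{key} also shows that $\mathbb{L}$ misses $(\lambda_0,3.694)$. So we recover the fact that $\lambda_0$ is a left endpoint of a gap, which is derived in \cite{G1} from a table in \cite{CF}. The exclusion of $(1,3)$ and the resulting extremal role of $\overline{1,2}$ in Step 2 already appear in \cite[Lemmas 4.2 and 4.4]{G1}. The saving comes from \eqref{obs}.

\section{Proof of Theorem \ref{per}}

The idea of comparing Lagrange constants through the words that occur infinitely often is taken from \cite[Lemma 5.4]{G1}. We combine it with the standard approximation by subshifts of finite type (see, for instance, \cite[Section 7]{DMM}).

Put $\varepsilon_m=2^{2-m}$. The estimate for tails in Section 1 gives the following, for one-sided and two-sided sequences alike:
\begin{equation}\label{loc}
\begin{gathered}
\text{if the same word of length $2m+1$ is centred at two places,}\\
\text{then the values of $\lambda$ at these places differ by at most $\varepsilon_m$.}
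\end{gathered}
\end{equation}
Call a doubly infinite sequence a \textit{limit sequence} of $\alpha$ if each of its finite subwords occurs infinitely often among the digits of $\alpha$.

\begin{lem}\label{lim}
Let $\mu(\alpha)<\infty$. Every word occurring infinitely often in $\alpha$ occurs in a limit sequence, and $\mu(\alpha)$ is the maximum of $\lambda_0(B)$ over the limit sequences $B$.
\end{lem}

\begin{proof}
The digits are bounded. So any places $n_j\to\infty$ have a subsequence along which the digit sequence, recentred at $n_j$, converges to a limit sequence $B$. This gives the first assertion. Along this subsequence $\lambda_{n_j}(\alpha)\to\lambda_0(B)$ by \eqref{loc}, so $\mu(\alpha)$ is one of the values $\lambda_0(B)$. Conversely, \eqref{loc} gives $\lambda_0(B)\le\mu(\alpha)+\varepsilon_m$ for every limit sequence $B$ and every $m$.
\end{proof}

Let $(a,b)$ be a maximal gap. Choose $\alpha$ with $\mu(\alpha)=a$ and $m\ge1$ with $a+\varepsilon_m<b$. Call a word of length $2m+1$ \textit{allowed} if it occurs infinitely often in $\alpha$. Beyond some place, all words of this length in $\alpha$ are allowed. Let $X$ be the set of doubly infinite sequences in which all words of length $2m+1$ are allowed. It is compact and shift-invariant, and contains the limit sequences of $\alpha$. Choose $A=(b_i)\in X$ maximizing the continuous function $B\mapsto\lambda_0(B)$. By Lemma \ref{lim} and \eqref{loc},
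$$
a\le\lambda_0(A)=M(A)\le a+\varepsilon_m<b.
$$

For any two allowed words there is an arbitrarily late segment of $\alpha$ which starts with the first and ends with the second. Use such segments to link the blocks $(b_{-k},\ldots,b_k)$, $k=m,m+1,\ldots$, overlapping $2m+1$ digits at each junction. We obtain the digits of a number $\beta$ whose limit sequences lie in $X$ and include $A$. By Lemma \ref{lim}, $\lambda_0(A)=\mu(\beta)\in\mathbb{L}$. As $(a,b)$ is a gap, $\lambda_0(A)=a$.

For $i\ge1$, let $D_i$ be the set of digits $d$ for which $(b_{i-2m},\ldots,b_{i-1},d)$ is allowed. Each such word occurs in a member of $X$, by Lemma \ref{lim}. Splicing that member to $A$, we get an element of $X$ which agrees with $A$ before place $i$ and has $d$ at place $i$. A continued fraction $[0;b_1,b_2,\ldots]$ increases if the first digit to be changed is lowered at an odd place or raised at an even place. By maximality, $b_i=\min D_i$ for odd $i$ and $b_i=\max D_i$ for even $i$.

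Thus $b_i$ is determined by the preceding $2m$ digits and the parity of $i$. These data take finitely many values, so $A$ becomes periodic to the right. The same argument applies to the left. \qed

\section{Proof of Theorem \ref{adm}}

As in \cite[Section 6]{G1}, we glue together pieces of numbers with slightly larger Lagrange constants. These numbers need not be periodic.

Let $\lambda\in\mathbb{L}$ not be a left endpoint of a maximal gap. Then there are $\alpha_1,\alpha_2,\ldots$ with $\mu_k=\mu(\alpha_k)>\lambda$ and $\mu_k\to\lambda$. Take a limit sequence $B_k$ of each $\alpha_k$. Its digits are at most $\mu_k$. Passing to a subsequence, we may therefore assume that $B_k$ agrees with a fixed sequence $B$ at the places $-k,\ldots,k$. Let $W_k$ be the central word of $B$ of length $2k+1$. Both $W_{k-1}$ and $W_k$ occur infinitely often in $\alpha_k$.

For each $k\ge1$ choose $m$ with $\lambda+\varepsilon_m<\mu_k$, and select in $\alpha_k$, in this order:
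\begin{enumerate}
\item an occurrence of $W_{k-1}$ so late that $\lambda_n(\alpha_k)<\mu_k+1/k$ from its start onwards;
\item a place $n_k$, at least $m$ digits further on, with $\lambda_{n_k}(\alpha_k)>\lambda+\varepsilon_m$;
\item an occurrence of $W_k$ starting at least $m$ digits after $n_k$.
\end{enumerate}
Let $S_k$ be the segment running from the start of this $W_{k-1}$ to the end of this $W_k$. Form the digits of $\alpha$ from $S_1,S_2,\ldots$ by identifying the final $W_k$ of $S_k$ with the initial $W_k$ of $S_{k+1}$.

By \eqref{loc}, $\lambda_n(\alpha)>\lambda$ at the place corresponding to each $n_k$. On the other hand, each place $n$ of $\alpha$ lies, for some $k$, between the centres of the initial and final words of $S_k$, and $k\to\infty$ as $n\to\infty$. The word of length $2k-1$ centred at $n$ is contained in $S_k$, so
$$
\lambda_n(\alpha)<\mu_k+1/k+\varepsilon_{k-1}.
$$
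The right-hand side tends to $\lambda$. Hence $\mu(\alpha)=\lambda$, and $\alpha$ is attainable. \qed

\end{document}
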